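# The $k$-Cap Process on Random Networks Is Chaotic for Stretched-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-cap process on a weighted directed graph, the $k$ vertices that receive the most weight from the current active set form the next active set. Reid and Vempala showed that geometry makes this process localize, and they expected no convergence on unstructured random graphs. We prove this for i.i.d. Gaussian weights, and for directed Erdős–Rényi graphs whose weights carry an arbitrarily small fixed Gaussian perturbation, whenever $k^3\le n\le \mathrm{poly}(k)$. With high probability, the first $\exp(k^{c})$ active sets are pairwise almost disjoint, and exchanging one neuron at any time gives an almost disjoint trajectory within $O(\ln k)$ steps. The process is deterministic, and it reuses its $n^2$ weights superpolynomially often. To our knowledge, this is the first superpolynomial lower bound on the time a fully connected threshold network with i.i.d. weights takes to repeat a state.

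## 1 Introduction

The $k$-cap, or $k$-winners-take-all, operation keeps the $k$ largest of $n$ numbers. Iterating it on a graph gives the $k$-cap process, in which $A_{t+1}$ is the set of $k$ vertices with the largest input from $A_t$. Reid and Vempala [RV23] proved that on a Gaussian geometric random graph, $A_t$ is drawn into a small ball. Reid and Zhang [RZ25] proved that the continuum version converges to a ball in every dimension.

These results are set against a contrast that has been assumed but not proved: [RV23] expect no convergence on a directed Erdős–Rényi graph. This leaves two questions.

- On an unstructured random network, does the process settle, or even come back near an earlier set, in any reasonable time?
- For how long can one fixed random network behave as though it were redrawn at every step?

For $t\ll n/k$ these questions are easy, because most active neurons are firing for the first time and their edges are unexamined. The difficulty begins once every edge has been used. A union bound over states does not help, since by symmetry among the rows the expected number of fixed points is exactly one.

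**Motivation from the brain.** In the assembly model [PV19, PVM+20], a brain area is a directed Erdős–Rényi graph, inhibition is a $k$-cap, and Hebbian plasticity makes activity converge to an assembly. The message of [RV23] is that geometry can replace plasticity. Our result supplies the complementary statement: with neither ingredient, the recurrent dynamics form no assembly on any polynomial time scale.

**Random threshold networks.** The same question has a long history for the dynamics $x_{t+1}=\mathrm{sign}(Jx_t)$ with i.i.d. couplings, going back to Amari [Ama74] and to Gutfreund, Reger and Young [GRY88]. Simulations and the annealed approximation predict exponentially long transients and cycles [BP97]. The mean number of cycles of a fixed length has been computed by saddle-point methods [HFL+19].

The rigorous results we know are of two kinds. Mean-field limits [MS02] and Gaussian conditioning [Bol14, BM11] describe short horizons, and conditioning has no randomness left after $n$ linearly independent states. Very long cycles are known for specially designed networks [CG12, MGB17, KKMN26]. Neither kind describes a typical network at superpolynomial times.

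### 1.1 Main Results

**Definition 1.1 (Random network).** Fix $\sigma>0$ and a bounded distribution on $\mathbb R$. The weight matrix is $J=B+\sigma W\in\mathbb R^{n\times n}$, where $B$ has i.i.d. entries from that distribution and $W$ is an independent standard Gaussian matrix.

Taking $B=0$ gives the Gaussian network. Bernoulli entries give a perturbed directed Erdős–Rényi graph of constant density, with loops allowed.

**Definition 1.2 ($k$-cap process).** Given $A_t\subset[n]$ of size $k$, let $A_{t+1}$ consist of the $k$ indices $i$ with the largest values of $\sum_{i'\in A_t}J_{ii'}$. The set $A_0$ is arbitrary but independent of $J$.

Almost surely there are no ties, so the process is deterministic given $J$ and $A_0$.

**Theorem 1.3.** *Fix $\beta\ge3$ and $\epsilon>0$. There is a $c>0$ such that, for large $k$ and $k^3\le n\le k^\beta$, with probability at least $1-\exp(-k^c)$,*
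$$|A_s\cap A_t|\le k^{\epsilon}\qquad\text{for all }0\le s<t\le \exp(k^c).$$

The conclusion survives an adversary who knows $J$. A *swap* exchanges the status of two neurons after a cap is taken.

**Theorem 1.4.** *With the same probability, the conclusion of Theorem 1.3 holds simultaneously for all trajectories from $A_0$ that use at most $k^c$ swaps. Moreover, if two such trajectories first differ at time $s$, then*
$$|A_t\cap A'_t|\le k^\epsilon\qquad\text{for all } s+\lceil3\ln k\rceil\le t\le\exp(k^c).$$

**Parameter range.** The condition $n\ge k^3$ covers the range $n=k^\beta$, $\beta\ge 2+d$, of [RV23]. Some state must repeat within $\binom nk\le\exp(\beta k\ln k)$ steps. So the first repetition occurs at time $\exp(k^{\Theta(1)})$. We have not tried to optimize $c$.

**Organization.** After an outline, Section 2 proves both theorems. Section 3 lists what remains open, and the Appendix collects standard probability estimates.

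### 1.2 Analysis Outline

Suppose we know $J$ only to precision $\eta$, through an approximation $G$. Each step then looks like a step of the noisy chain $x\mapsto\mathrm{cap}(Gx+\eta\xi)$. The noise matters only at *near-ties*, when the $k$th and $(k+1)$st largest inputs are within about $\eta$ of each other. These occur roughly once in $1/(k\eta)$ steps. In this sense the trajectory keeps drawing random bits from ever finer digits of $J$.

Assume that the trajectory develops a defect, such as a return. We describe its last steps as a run of the noisy chain, and measure the error of this description by a relative entropy, its *cost*. The proof has three parts.

1. The noisy chain escapes every suitably thin set of states (Section 2.3).
2. Using this, we multiply $\eta$ by a small power of $k$, shorten the run accordingly, and increase the cost only slightly (Section 2.4).
3. After $k^{O(c)}$ repetitions, the run is short enough to study by revealing fresh columns. There every defect is too unlikely for the accumulated cost (Section 2.6).

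Two ideas drive the second part. The starting state may carry $k\ln n$ bits of information about the matrix, and we spread this charge over $k$ independent runs from the same state. Also, we coarsen the matrix by adding noise *after* the runs are chosen, so that the runs cannot align with that noise.

The principle that a small state cannot remember much of a large random source comes from pseudorandomness for bounded space [Nis92, NZ96]. The closest multiscale analysis we know is that of walks under layered hash functions by Chen, Jin, Williams and Wu [CJWW22]. There the layers are designed and have exact limited independence. Here they must be extracted from one matrix.

## 2 Analysis of the $k$-cap process

Shifting and rescaling the weights does not change the process, so we take them to have mean $0$ and variance $1$. We fix $A_0$ and assume $\epsilon\le0.01$. A *state* is a $k$-set $A$, identified with the unit vector $\mathbf 1_A/\sqrt k$. Two states are *close* if they share more than $k^\epsilon$ neurons, and *far* otherwise.

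For $h\in\mathbb R^n$, let $\mathrm{cap}(h)$ be the state formed by its $k$ largest entries. Let $\mathrm{mid}(h)$ be the average of its $k$th and $(k+1)$st largest entries. The *margin* of row $i$ is $|h_i-\mathrm{mid}(h)|$. Write $\mathrm{gap}(h)$ for the least margin, and $N_\theta(h)$ for the number of margins at most $\theta$. Changing $h$ by at most $a$ in sup norm changes each margin by at most $2a$, and only rows of margin at most $2a$ can enter or leave the cap.

### 2.1 Scales and defects

Let $\ell=\lceil k^c\rceil$, $R=\ell^{100}$, $b=\ell^{17}$ and $w=\lceil3\ln k\rceil$. For $j\ge0$ put
$$\eta_j=\frac1{kR^j},\qquad T_j=\ell^{34}R^j,\qquad \theta_j^-=\ell^{-2}\eta_j,\qquad\theta_j^+=\ell^{11}\eta_j .$$
Let $D$ be the largest $j$ with $T_j\le e^\ell$, so that $D=o(\ell)$. Exponents in $\ell^{O(1)}$ are absolute. We take $c$ so small that every such quantity is at most $k^{\epsilon/2}$.

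An *orbit* of length $\tau\le e^\ell$ is a sequence $x_0=A_0,x_1,\dots,x_\tau$ with $x_{t+1}=\pi_t\,\mathrm{cap}(Jx_t)$, where $\pi_t$ is a list of swaps (transpositions). It is *admissible* if it uses at most $(D+1)b$ swaps and, for each $1\le j\le D$, at most $(D+1-j)b$ of them occur at steps $t<\tau-T_j$. Initial segments of admissible orbits are admissible. There are $\exp(o(\ell^{19}))$ admissible swap sequences.

**Definition 2.1.** Cut $T_j$ consecutive steps of an orbit into $R$ *blocks* of length $T_{j-1}$. These steps are *$j$-regular* if

- (R1) at least $(1-1/\ell)^j\ell^{31}$ of them have $\mathrm{gap}(Jx_t)\le\theta_j^-$;
- (R2) at most $(1+1/\ell)^j\ell^{46}$ of them have $\mathrm{gap}(Jx_t)\le\theta_j^+$;
- (R3) $\sum_{\text{blocks}}\big(\sum_{t\in\text{block}}N_{\theta_j^+}(Jx_t)-2\big)_+\le\ell^{27}$.

**Definition 2.2.** An admissible orbit of length $\tau$ ends in a *defect* in any of three cases.

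- *Collision:* $x_\tau$ is close to some earlier $x_t$. Or it is close to the last state of an admissible orbit of length at most $\tau$ which first differs from it at a time $s\le\tau-w$.
- *Crowd:* $N_{\theta_0^+}(Jx_\tau)>\ell^{21}$.
- *Irregularity:* for some $j\ge1$ with $T_j\le\tau$, the steps $\tau-T_j,\dots,\tau-1$ are not $j$-regular.

Let $\tau^*=\tau^*(J)$ be the least length of an admissible orbit ending in a defect, or $\infty$ if there is none. Every orbit with at most $b$ swaps is admissible, so Theorems 1.3 and 1.4 follow from the next statement.

**Theorem 2.3.** $\mathbb P(\tau^*\le e^\ell)\le e^{-\ell}$.

We first record a bound on the number of near-ties at any tolerance.

**Lemma 2.4.** *Among $T$ consecutive steps of an admissible orbit of length at most $\tau^*$, at most $\ell^{150}(1+k\theta T)$ have gap at most $\theta$.*

*Proof.* Let $j\ge1$ be largest with $\theta_j^+\ge\theta$ and $T_j<T$, or let $j=0$ if there is none. All steps but the last are covered by $T/T_j+1$ windows of length at most $T_j$. Each contributes at most $2\ell^{46}$, by (R2) or trivially. By maximality, $T\le RT_j$ or $\theta>\theta^+_{j+1}\ge1/(kRT_j)$. Hence $T/T_j\le R(1+k\theta T)$. ∎

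### 2.2 Noisy runs and their cost

A *plan* $S$ consists of the following data.

- A rooted tree, made of a *trunk* of length at most $e^\ell$ and at most one *branch*. If the first node of the branch has depth $s$, then the trunk reaches depth at least $s+w$, and the branch ends no deeper than the trunk.
- At most $w$ *silent* nodes, including all non-leaf branch nodes of depth less than $s+w$. The other non-leaf nodes are *marked*.
- A state at the root, and lists of swaps on the edges, with at most $\ell^{23}$ swaps in all.
- A state $y$ and a *target*, which is "collision", "crowd" or "$i$-irregularity" for some $i\le D$.

There are at most $\exp(3k\ln n)$ plans. Given a matrix $G$, a *run* $\Gamma$ of $S$ assigns a *mark* $h_v\in\mathbb R^n$ to each marked node $v$. At silent nodes we set $h_v=Gx_v$. The state at a child of $v$ is $\mathrm{cap}(h_v)$ followed by the swaps on that edge. Let $Q_j^{G,S}$ be the law of the run in which $h_v=Gx_v+\eta_j\xi_v$ at marked nodes, with independent standard Gaussian vectors $\xi_v$.

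**Definition 2.5.** The triple $(G,S,\Gamma)$ is *$j$-faithful* to a tie-free matrix $J$ with $\tau^*(J)\le e^\ell$ if the following hold.

- (F1) The states on each root-to-leaf path form a final segment of an admissible $J$-orbit of length at most $\tau^*$. The swaps below marked nodes are those of the orbit. If there is a branch, the two orbits first differ at its first node.
- (F2) The entries of $G$ are at most $\ell(1+\eta_j)$ in absolute value. Also $\|(G-J)x\|_\infty\le\ell^{10}\eta_j$ for every state $x$ on any admissible $J$-orbit.
- (F3) At each marked node, $\|h_v-Gx_v\|_\infty\le\ell\eta_j$. Also, for every row $i$, $|h_{v,i}-(Jx_v)_i|$ is at most $(D+1-j)\ell^{-9}$ times the margin of $i$ in $Jx_v$.

By (F3), $h_v$ and $Jx_v$ have the same cap, and their margins agree up to a factor $1\pm\ell^{-7}$. By the minimality of $\tau^*$, states at non-leaf nodes are not crowded, and states at marked nodes are pairwise far. Silent nodes were introduced to secure this last property.

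A faithful run *meets its target* in the following sense.

- *Collision:* the last trunk state is close to $y$ or to the state at another node.
- *Crowd:* the last trunk state is crowded for $J$.
- *$i$-irregularity:* there is no branch and no silent node, and the last $T_i$ steps are not $i$-regular for $J$. If $i\ge2$, each of their blocks is $(i-1)$-regular.

For $j\ge 1$, a *level-$j$ witness* is a $j$-faithful triple with trunk length $2T_j$ that meets its target, where $i\le j$ in the last case.

Let $\mu_j$ be the law of $G=B+(\sigma^2-\eta_j^2)^{1/2}W$. We always regard $B$ as part of the data of $G$. A *level-$j$ ensemble* is a random quadruple $(J,G,S,\Gamma)$ in which $(G,S,\Gamma)$ is $j$-faithful to $J$. Its *cost* is
$$\mathrm{KL}\big(\mathrm{law}(G)\,\|\,\mu_j\big)+\mathbb E\,\mathrm{KL}\big(\mathrm{law}(\Gamma\mid G,S)\,\|\,Q_j^{G,S}\big).$$
This is the relative entropy of $(G,S,\Gamma)$ with respect to $\mu_j\otimes\mathrm{law}(S\mid G)\otimes Q_j^{G,S}$, so Fact A.1 applies to it.

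### 2.3 Escaping thin sets

Call a set of states *thin* if it has the form $\mathcal H=\{x:x^\top\Sigma x\ge1\}$ with $\|\Sigma\|_F\le k^{0.9}$. If $x_1,\dots,x_M\in\mathcal H$ are pairwise far, then
$$M\le\Big\langle\Sigma,\sum_a x_ax_a^\top\Big\rangle\le k^{0.9}\big(M+M^2k^{-1.98}\big)^{1/2},$$
so $M\le k^2$. Fix a maximal such family, $\mathrm{net}(\mathcal H)$. Every state of $\mathcal H$ is close to one of its members.

A *clear stretch* of a level-$j$ witness is a string of $2T_{j-1}$ consecutive states in the first half of the trunk, all outside $\mathcal H$.

**Lemma 2.6.** *For any $G$, $S$ and thin $\mathcal H$, the $Q_j^{G,S}$-probability of a level-$j$ witness with no clear stretch is at most $\exp(-\ell^{30})$.*

*Proof.* Index the first half of the trunk as $x_0,\dots,x_{T_j}$, and write $\eta=\eta_j$. We show that each such sequence is unlikely and that there are few of them.

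*Each sequence is unlikely.* Let $h\sim N(a,\eta^2I)$, and let $E$ be the event that $\mathrm{gap}(h)\le2\theta_j^-$ and $\|h-a\|_\infty\le\ell\eta$. Exchanging the $k$th and $(k+1)$st largest entries preserves Lebesgue measure and changes the cap. On $E$ it changes the log-density by at most $12/\ell$. So for any state $x$,
$$\mathbb P(E,\ \mathrm{cap}(h)=x)\le2\,\mathbb P(\mathrm{cap}(h)\ne x),\qquad\text{and hence}\qquad \mathbb E\big[\mathbf 1_{\mathrm{cap}(h)=x}(3/2)^{\mathbf 1_E}\big]\le1 .$$
By (R1) and (F3), $E$ occurs at least $\ell^{31}/3$ times in the first half of a witness. Thus the witnesses with a given state sequence have probability at most $(2/3)^{\ell^{31}/3}$.

*Short pieces are almost determined by their endpoints.* Give a marked step the weight $N_{\theta_j^+}(Jx_t)$ and a silent step the weight $b+1$. Fix positions $t<t'\le T_j$ and a state $x$. Consider all pieces $x_t=x,\dots,x_{t'}\in\mathcal H$ that occur in some witness with total weight at most $b$ on $[t,t')$. We claim that two pieces which differ at a position at most $t'-w$ have far endpoints.

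Let the two witnesses be faithful to $J$ and $J'$. Follow the $J$-orbit of the first up to position $t$, and then steer it along the second piece $(x'_u)$. As long as the steered orbit is admissible, (F2) gives $\|(J-J')x'_u\|_\infty\le2\ell^{10}\eta$. So step $u$ needs no more extra swaps than its weight, and at most $b$ are needed in all.

The steered orbit is admissible at every stage. Its original swaps occur more than $T_j$ steps before the end of the first orbit, so there are at most $(D+1-j)b$ of them. Its extra swaps lie in its last $T_j$ steps, so they do not affect the constraints with index at least $j$. The total $(D+2-j)b$ satisfies the remaining constraints. The steered orbit is shorter than $\tau^*(J)$, so there is no collision. This proves the claim.

Consequently, these pieces have at most $k^2$ distinct restrictions to $[t,t'-w]$.

*Counting.* We encode a witness with no clear stretch in rounds. From the current position $t$, let $t''\le T_j$ be maximal such that $[t,t'')$ has weight at most $b$. If $t''-t\ge3T_{j-1}$, choose $t'\in(t''-2T_{j-1},t'']$ with $x_{t'}\in\mathcal H$, and jump to $t'-w$ by naming one of the $k^2$ restrictions. Then describe each remaining step up to and including $t''$ explicitly, stopping at position $T_j$.

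A silent step needs no description. A marked step is described by listing which rows within $2\ell\eta$ of $\mathrm{mid}(Gx_t)$ win. This takes at most its weight in bits.

Every round but the last uses weight greater than $b$. By (R2) and (R3) there are $O(\ell^{46}/b+w)=O(\ell^{29})$ rounds. Each spends $O(\ell)$ bits on positions and on the name. Its explicit steps meet at most five blocks, so by (R3) all explicit steps together take $O(\ell^{29})$ bits. There are therefore $\exp(O(\ell^{30}))$ sequences, and the lemma follows. ∎

### 2.4 Passing to a coarser scale

An *excerpt* of a plan is a downward path in its tree. If this path is a final part of the trunk and the branch is attached to it, the branch may be included. The *preamble* consists of all nodes outside the full subtree at the excerpt's root.

Put $L=\ell$ if the plans in question have no silent nodes, and $L=\ell^{21}\ln^2k$ otherwise.

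**Lemma 2.7.** *Let $j\ge2$, and take an ensemble of level-$j$ witnesses with cost $\kappa\le k$. One can adjoin a random thin set $\mathcal H$, conditionally independent of $(J,\Gamma)$ given $(G,S)$, with the following property.*

*Suppose that a rule depending on $(G,S,\Gamma,\mathcal H)$ selects, with probability $p\ge1/3$:*

- *an excerpt whose marked nodes have states outside $\mathcal H$;*
- *a target;*
- *a state $y$, which is the old $y$, a state of the preamble, or a member of $\mathrm{net}(\mathcal H)$.*

*Then for each $j'\in\{j-1,j-2\}$ there is a level-$j'$ ensemble of cost at most $(\kappa+O(L))/p$. Each of its members reproduces a selected excerpt, with the same $J$, states, silent nodes, target and $y$.*

*The conclusion also holds, with $\mathcal H=\emptyset$ and any $0\le j'\le D$, in the following **exact case**. The matrix $G=J$ has entries bounded by $\ell$, and its law has relative entropy $\kappa\le k$ with respect to that of Definition 1.1. The plan is fixed and has trunk length at most $2T_{j'+2}$. Its noiseless run satisfies (F1).*

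*Proof.* Write $\eta=\eta_j$, $\eta'=\eta_{j'}$ and $\omega^2=\eta'^2-\eta^2$. Split the cost as $\kappa=\kappa_G+\kappa_\Gamma$.

**Step 1: replicas.** Given $(G,S)$, draw independent copies $(J^a,\Gamma^a)$ for $a=1,\dots,k$. Let
$$\theta_*=\ell^{500}\eta_{j-2},\qquad \psi(g)=\big(1+e^{g/\theta_*-3\ell}\big)^{-1}.$$
*Flag* each marked node $v$ independently with probability $\psi(\mathrm{gap}(Gx_v))$. By Lemma 2.4, each run has $O(\ell^{901})$ marked nodes with $\mathrm{gap}(Gx_v)\le6\ell\theta_*$.

Let $P_a$ be the orthogonal projection onto the span of the flagged states with such a gap in runs $1,\dots,a-1$. Its rank is at most $k\ell^{O(1)}$, so
$$\mathcal H_a=\{x:\|P_ax\|^2\ge k^{-1/4}\}$$
is thin. We take $(J,\Gamma,\mathcal H)=(J^a,\Gamma^a,\mathcal H_a)$ for a uniform $a$, and apply the rule to every replica.

**Step 2: coarsening.** Now draw a standard Gaussian matrix $Z$, independent of everything so far. Set
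$$G'=B+\lambda(G-B)+\sqrt\lambda\,\omega Z,\qquad\lambda=1-\frac{\omega^2}{\sigma^2-\eta^2},\qquad\Delta=G-G'.$$
If $G\sim\mu_j$, then $G'\sim\mu_{j'}$, and $\Delta$ is independent of $G'$ with i.i.d. $N(0,\omega^2)$ entries. Under the actual law, the following event $\mathcal G$ has probability at least $1-e^{-\ell}$.

1. All marked nodes with $\mathrm{gap}(Gx_v)\le\theta_*$ are flagged, and none with gap above $6\ell\theta_*$ is flagged.
2. The entries of $Z$ are bounded by $\ell/2$. We have $\|\Delta x\|_\infty\le\ell\eta'/2$ for all states in the runs, and $\|\Delta x\|_\infty\le\ell^{10}\eta'/2$ for all states on admissible $J^a$-orbits.
3. $\|\Delta P_ax\|_\infty\le\ell^{O(1)}\eta'\|P_ax\|$ for all states $x$ in run $a$.

Indeed, all these vectors are independent of $Z$, so Gaussian tails control the $Z$-part of $\Delta$. The other part, $(1-\lambda)(G-B)$, has entries $O(\ell\eta'^2)$. This suffices because $\eta'\le1/k$, a state has $k$ nonzero coordinates, and $P_ax$ has at most $k^2\ell^{O(1)}$.

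Let $I_v$ be the set of rows with margin at most $4\ell^{10}\eta'$ in $G'x_v$. On $\mathcal G$ we have $|I_v|\le\ell^{21}$, and $v$ is flagged whenever $I_v\neq\emptyset$. Define new marks by
$$h'_{v,i}=h_{v,i}\quad(i\in I_v),\qquad h'_{v,i}=(G'x_v)_i+\eta'\xi_{v,i}\quad(i\notin I_v),$$
where the $\xi_{v,i}$ are fresh standard Gaussians conditioned to lie in $[-\ell,\ell]$.

A row outside $I_v$ has margin at least $2\ell^{10}\eta'$ in $J^ax_v$, and its mark moves by at most $2\ell\eta'$. So (F2) and (F3) hold at level $j'$ for every value of $\xi$. In particular, $G'$, $x_v$ and $h_v|_{I_v}$ determine $\mathrm{cap}(h_v)$.

Below each silent node, replace the swap list by one that leads from $\mathrm{cap}(G'x_v)$ to the same child. Since $x_v$ is not crowded, $2\ell^{21}$ swaps suffice. These lists and the output of the rule form the *label* of the replica, with $y$ given by its index. There are $e^{O(L)}$ labels.

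**Step 3: an entropy bound.** The *record* of a replica lists its label, then the restrictions $h_v|_{I_v}$, then its flags. The restrictions come in the order preamble, excerpt, remainder. On $\mathcal G$, the states can be computed successively from $G'$, $S$ and the record.

Define a reference law $P^*$ as follows. The pair $(G,G')$ is generated as above with $G\sim\mu_j$. The plan and labels are uniform and independent. Each $h_v|_{I_v}$ has law $N(Gx_v,\eta^2I)$ restricted to $I_v$. Flags have probabilities $\psi(\mathrm{gap}(G'x_v))$.

Let $P$ be the actual law conditioned on $\mathcal G$. For the variables $G$, $G'$, $S$ and the records, we claim that
$$\mathrm{KL}(P\|P^*)\le\kappa_G+3k\ln n+k\big(\kappa_\Gamma+O(L)\big).\tag{1}$$

To prove this, first use full marks and omit the conditioning. The matrices contribute $\kappa_G$ and the plan at most $3k\ln n$. Each run contributes $\kappa_\Gamma$ and each label $O(L)$.

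For the flags, shifting the log-odds of a Bernoulli$(\psi)$ variable by $u$ gives relative entropy at most $\psi u^2e^{|u|}$. Here $|u|\le2\|\Delta x_v\|_\infty/\theta_*$, so the average of $u^2e^{|u|}$ over $Z$ is at most $\ell^{-998}$. The flag probabilities in a run sum to $O(\ell^{901})$. So the flags contribute $o(1)$ per run.

Conditioning on $\mathcal G$ adds $O(1)$. Finally, restrict each mark to $I_v$ and forget the remaining coordinates of earlier marks. The reference law of each step depends only on what is kept, so this decreases each term of the chain rule. This proves (1).

Now append to each record the vectors $Gx_v$ for all nodes that are flagged or have $I_v\ne\emptyset$, and then forget $G$. By data processing, (1) still holds.

Let $\kappa'=\mathrm{KL}(\mathrm{law}_P(G')\|\mu_{j'})$, which is at most $\kappa_G+O(1)$. Let $d_a$ be the term of the chain rule for the restricted marks in the excerpt of replica $a$. All terms are nonnegative, so
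$$\kappa'+\frac1k\sum_ad_a\le\kappa+O(L).\tag{2}$$

**Step 4: the reference law is almost the noisy chain.** Under $P^*$, the earlier records depend on $\Delta$ only through the appended vectors. On $\mathcal G$, the corresponding states span the range of $P_a$. So given this history, $\Delta P_a$ is known and $\Delta(I-P_a)$ keeps its Gaussian law.

Within replica $a$, the observations in a fixed row $i$ therefore obey the Gaussian conditioning formulas for the means and covariances
$$(G'x_v+\Delta P_ax_v)_i,\qquad C_{uv}=\omega^2\langle x_u,(I-P_a)x_v\rangle+\eta^2\mathbf 1_{u=v}.$$
Choosing observations adaptively does not change these formulas.

There are $\ell^{O(1)}$ observations, and $C\succeq\eta'^2R^{-4}I$. On $\mathcal G$, each observation is within $\ell^{O(1)}\eta'$ of its mean. If $v$ is a marked node of the excerpt, then $\|P_ax_v\|\le k^{-1/8}$ and $x_v$ is far from all other marked states. Hence
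$$|C_{uv}|\le2k^{-1/8}\eta'^2\quad(u\ne v),\qquad|C_{vv}-\eta'^2|\le k^{-1/4}\eta'^2 .$$
Together with item 3 of $\mathcal G$, this shows that $h_{v,i}$ is conditionally Gaussian with mean $(G'x_v)_i\pm\ell^{O(1)}k^{-1/8}\eta'$ and variance $(1\pm\ell^{O(1)}k^{-1/4})\eta'^2$.

Since $|h_{v,i}-(G'x_v)_i|\le\ell\eta'$, replacing all these conditional laws by $N((G'x_v)_i,\eta'^2)$ changes the log-likelihood of the excerpt by $o(1)$. Filling in the truncated fresh coordinates costs another $o(1)$.

The new plan $S'$ is determined by the history before the excerpt. This includes its state $y$, because the earlier records determine $\mathcal H_a$. Choose $a$ uniformly, condition on the rule having made a selection, and keep only $(J^a,G',S',\Gamma')$. By (2), convexity and Fact A.1, the cost is at most $(\kappa+O(L))/p$.

In the exact case use one replica, no flags, $\eta=0$ and $P_1=0$. The plan is fixed, so the term $3k\ln n$ is absent. The observed states are pairwise far and, by Lemma 2.4, number $\ell^{O(1)}$. Hence $C\succeq\frac12\eta'^2I$, and the rest of the proof is unchanged. ∎

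### 2.5 The frequency of near-ties

**Lemma 2.8.** *Let $j\ge2$, and let $S$ have trunk length $T_j$ and target $j$-irregularity. For every $G$, the $Q_{j-2}^{G,S}$-probability that the run is $(j-2)$-faithful and meets its target is at most $\exp(-\ell^{26})$.*

*Proof.* Put $\eta=\eta_{j-2}$. Consider one step, with $a=Gx_t$ and $h\sim N(a,\eta^2I)$. Let $I$ be the set of rows with margin at most $10\ell\eta$ in $a$. In a faithful run, $|I|\le\ell^{21}$ and $\|h-a\|_\infty\le\ell\eta$, so we may ignore steps where either fails. Then margins at most $\eta$ can be computed from $h|_I$ alone, of which a known number of entries win.

Write $h|_I=h^0+g\,s$, where $h^0$ has gap zero, $s$ is $+1$ on winners and $-1$ on losers, and $g$ is the gap. Lebesgue measure is a product in the coordinates $(h^0,s)$ and $g$. If $\|h^0-a|_I\|_\infty\le2\ell\eta$, the log-density varies by $O(\ell^{33}/R)$ as $g$ ranges over $[0,2\theta^+_{j-1}]$. So for some number $\phi=\phi(a)$,
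$$\mathbb P(\mathrm{gap}(h)\le\theta)=(1\pm\ell^{-3})\,\phi\,\theta\pm e^{-\ell^2/3}\qquad(\theta\le2\theta_{j-1}^+).\tag{3}$$
The additive errors remain negligible when summed over $e^\ell$ steps.

Let $m=(1-1/\ell)^{j-1}\ell^{31}$ and $\delta=1/(4\ell)$. The blocks are $(j-1)$-regular, so at least $Rm$ marks have gap at most $(1+\ell^{-7})\theta^-_{j-1}$. By Fact A.2, the compensator of this count is at least $Rm/(1+\delta)$. By (3), the compensator at tolerance $(1-\ell^{-7})\theta_j^-$ is at least $(1-2\delta)m$. By Fact A.2 again, the corresponding count is at least $(1-3\delta)m$. This gives (R1), except with probability $e^{-\Omega(\ell^{29})}$.

Reversing the inequalities gives (R2). The same argument shows that, in each block, the compensator at tolerance $2\theta_j^+$ is at most $\ell^{47}/R$.

For (R3), condition on the set of winners in $I$ and on the two entries forming a gap of at most $2\theta_j^+$. The other entries are independent Gaussians truncated within $13\ell$ standard deviations of their means. Each has margin at most $2\theta_j^+$ with probability $O(\ell\theta_j^+/\eta)=O(\ell^{12}/R^2)$. The expected number of such entries is thus less than $\ell^{-81}$, and Fact A.3 gives (R3). ∎

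### 2.6 The coarsest scale

Let $G\sim\mu_1$. Define $z$ by $\mathbb P(N(0,1)>z)=k/n$, so that $z^2\sim2\ln(n/k)$. Fix a small constant $f>0$, and then a constant $\gamma>0$ much smaller than $f$.

**Lemma 2.9.** *With probability at least $1-e^{-k^{0.3}}$, the matrix $G$ is **typical**, meaning that the following hold.*

- *(G1) If $C$ is a set of columns with $k^{0.4}\le|C|\le fk$, then at most $|C|/10$ entries of $G\mathbf 1_C/\sqrt k$ exceed $z/100$.*
- *(G2) For every state $x$, at least $k$ entries of $Gx$ exceed $(1-\gamma)z$.*
- *(G3) For all states $x\ne x'$ and all real $u$, at least half the entries of $G(x-x')$ are at distance at least $\sigma\|x-x'\|/10$ from $u$.*
- *(G4) For every set $U$ of at most $k^{2.1}$ neurons there is a thin set $\mathcal H(U)$ with this property. If $x_0,\dots,x_w\notin\mathcal H(U)$ are pairwise far and $\langle x_{t+1},Gx_t\rangle\ge(1-2\gamma)z\sqrt k$ for all $t<w$, then some $x_t$ has fewer than $fk/2$ neurons in $U$.*

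*Proof.* In (G1), each entry exceeds $z/100$ with probability at most $n^{-20}$ when $f$ is small. Take a union bound over $C$ and the set of rows. In (G2), the count is binomial with mean at least $k^{1+\gamma}$ by Fact A.4, which beats the $n^k$ states. In (G3), the Gaussian part gives each such interval probability at most $0.1$. The Dvoretzky–Kiefer–Wolfowitz inequality then bounds the failure probability for each pair by $e^{-\Omega(n)}$.

For (G4), choose violating sequences greedily. At each stage let $\Sigma=\sum xx^\top$ over the states chosen so far, and try $\mathcal H(U)=\{x:x^\top\Sigma x\ge\gamma\}$. After $M$ sequences, $\|\Sigma\|_F^2\le(1+4\gamma)Mw$. So this set is thin for $M\le\lceil k^{1.2}\rceil$, and it suffices to show that $M=\lceil k^{1.2}\rceil$ is never reached.

Fix such a family, and let $\Xi=\sum x_{t+1}x_t^\top$ over its $Mw$ transitions. By Cauchy–Schwarz, $\|\Xi\|_F\le\|\Sigma\|_F$. The entries of $k\Xi$ are nonnegative integers. Their sum is $Mwk^2$, and their sum of squares is at most $(1+4\gamma)Mwk^2$. So the entries larger than $1$ have sum of squares at most $8\gamma Mwk^2$. A Chernoff bound with parameter $z\sqrt k$, using Fact A.4, gives
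$$\mathbb P\big(\langle G,\Xi\rangle\ge(1-2\gamma)Mwz\sqrt k\big)\le(k/n)^{(1-O(\gamma))Mwk}.$$

Since $|U|/k\le(n/k)^{0.55}$, at most $(n/k)^{(1-f/5)k}$ states have $fk/2$ or more neurons in $U$. The number of sets $U$ is $e^{o(Mk)}$. As $\gamma\ll f$, a union bound finishes the proof. ∎

We now generate up to $k$ independent runs of a fixed plan with trunk length at most $2T_1$, revealing $G$ as we go. Runs are generated one after another. Within a run, nodes are *visited* in order of depth, with the branch before the trunk. A visit reveals the columns of the node's state, draws its mark and computes its children. The leaf of the branch is not visited.

Let $U$ be the set of columns revealed so far. Let $U^+\supset U$ be the union of $y$ and all states computed so far, so that $|U^+|\le k^2\ell^{O(1)}$. The *old part* of a state is its intersection with $U$ just before its visit. The state is *clean* if its old part has size at most $k^{0.4}$.

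**Lemma 2.10.** *Suppose that $G$ is typical, its entries are bounded by $2\ell$, and $\|h_v-Gx_v\|_\infty\le\ell\eta_1$ at the visits considered. Then each conclusion below can fail only through an **accident**: an event determined by the data revealed, of conditional probability at most $e^{-k^\epsilon/3}$. Here $U$ and $U^+$ are taken before the visits, and $c_1>0$ is a constant.*

- *(a) If the old part has size $m\le fk$, each child meets $U^+$ in at most $m/10+k^{0.35}$ neurons.*
- *(b) If $x$ is clean, each child meets $U^+$ in at most $k^\epsilon$ neurons, and the $k$th and $(k+1)$st largest entries of $Gx$ lie within $1/z$ of $z$.*
- *(c) Let $x$ and $x'$ be trunk and branch states to be visited at the same depth, each meeting $U$ in at most $k^{0.4}$ neurons, with $m=|x\setminus x'|\ge1$. Then (b) holds for both, and each child has at least $c_1\sqrt{mk}$ neurons outside the other. If $m\ge c_1^2k/2$, the children share $o(k)$ neurons.*

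*Proof.* Each input is a known shift, coming from the old part, plus a fresh sum. The fresh sums are independent across rows. The at most $\ell^{23}$ swaps are negligible throughout.

(a) By (G1), or by the bound on entries if $m<k^{0.4}$, all but $m/10$ shifts are at most $z/100$. By (G2), any other row can win only if its fresh sum exceeds $0.98z$. This has probability at most $(k/n)^{0.95}\le k^{-1.9}$. Apply a Chernoff bound to the rows in $U^+$.

(b) The shifts are at most $k^{-0.09}$. By Fact A.4, near $z$ each input has density and upper tail within a factor $1+o(1)$ of the standard Gaussian ones. In particular, the tails at $z\pm1/z$ are $(e^{\mp1}+o(1))k/n$, which locates the two order statistics. The expected number of rows of $U^+$ above $z-2/z$ is $\ell^{O(1)}$. Chernoff bounds finish the proof.

(c) Let $X,X'$ be the two inputs to a row, and let $\rho=k^{-0.9}$. Take $u,u'$ in a grid of spacing $1/k$ within $2/z$ of $z$. Say the row *splits* if $X>u+\rho$ and $X'<u'-\rho$, or if $X<u-\rho$ and $X'>u'+\rho$. For the grid points nearest to $\mathrm{mid}(Gx)$ and $\mathrm{mid}(Gx')$, a splitting row lies in exactly one of the two caps. So it suffices to show, for each $u,u'$, that half the rows split with probability $\Omega(\sqrt{mk}/n)$.

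If $m\le3k^{0.4}$, first reveal the columns of the symmetric difference, so that $X'-X$ is known. By (G3), for half the rows splitting means that $X$ lies in an interval of length $\Omega(\sqrt{m/k})$ starting at $u\pm\rho$. The density there is $\Omega(zk/n)$, which is enough.

If $m>3k^{0.4}$, write the fresh sums as $Y_0+Y$ and $Y_0+Y'$ with independent parts. Each of $Y,Y'$ has at least $2m/3$ terms. If $Y_0$ has fewer than $k^{0.4}$ terms, reveal it. By Fact A.4 we may compute as though the remaining parts were Gaussian.

Given $X$, the variable $X'$ then has standard deviation at least $\sqrt{m/2k}$, and its mean is $1$-Lipschitz in $X$. Put $r=\sqrt{m/k}/z$. One of the events $X'>u'+\rho$ and $X'<u'-\rho$ has conditional probability $\Omega(1)$ for all $X$ within $r$ of $u$. The variable $X$ lies on the opposite side of $u$, at a distance in $(\rho,r)$, with probability $\Omega(rzk/n)=\Omega(\sqrt{mk}/n)$.

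Finally, a common winner has $X+X'\ge2z-4/z$, and $\mathrm{Var}(X+X')\le4-2m/k$. When $m=\Omega(k)$ this has probability $(k/n)^{1+\Omega(1)}$, which gives the last claim. ∎

**Lemma 2.11.** *Let $\alpha=\ell^{21}$ if the target is crowd, and $\alpha=\ell^{27}$ otherwise. For each run there is an event, determined by the data revealed by its end, whose probability given the earlier runs is at most $e^{-\alpha/2}$. It occurs whenever all of the following hold.*

- *$G$ is typical, and the run is $1$-faithful and meets its target.*
- *The trunk state at some depth $t_0$ is clean. This depth precedes the end of the trunk and, for $1$-irregularity, is at most the first depth of the last $T_1$ steps.*

*Proof.* The event includes all accidents in the run. Suppose there are none. By (b), the trunk stays clean after $t_0$, unless a branch starts at a depth $s>t_0$.

In that case (c) applies at depth $s$. Iterating $m\mapsto c_1\sqrt{mk}$ reaches $c_1^2k/2$ in $O(\ln\ln k)$ steps. If the branch ends before this, the trunk is clean at once. Otherwise its old part is at most $fk$ one step later, and (a) makes it clean in $\ln k$ more steps. So the trunk is clean from depth $s+w-1$ on.

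In all cases, the last trunk state is computed last, from a clean parent. It is therefore far from $y$ and from all other states, and there is no collision.

For a crowd, visit the last state $x$, which is clean. By (F2), $N_{2\theta_0^+}(Gx)>\ell^{21}$. By (b), one of at most $k$ fixed intervals of length $8\theta_0^+$ near $z$ then contains more than $\ell^{21}$ inputs. Each has expected count $O(z\ell^{11})$, so this has probability at most $ke^{-\ell^{21}}$.

For $1$-irregularity, consider the mark $h$ at a clean node. As in (b), its $(k+1)$st largest entry is within $1/z$ of $z$, except with probability $e^{-\Omega(k)}$. Condition on the set of winners and on the losers' values. The winners are then independent, with hazard rate $(1+o(1))z$ at the threshold. Hence
$$\mathbb P(\mathrm{gap}(h)\le\theta)=(2+o(1))kz\theta\qquad(\theta_1^-/2\le\theta\le2\theta_1^+).$$
The compensators at the two extreme tolerances are $\Theta(z\ell^{32})$ and $\Theta(z\ell^{45})$, so Fact A.2 gives (R1) and (R2).

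Condition instead on the set of winners and on the two entries forming the gap. The other rows are independent, and the expected number with margin at most $2\theta_1^+$ is $O(kz\theta_1^+)\le\ell^{-81}$. Fact A.3 gives (R3). ∎

**Lemma 2.12.** *Outside a set of matrices $G$ of $\mu_1$-measure $2e^{-k^{0.3}}$, every plan $S$ satisfies $Q_1^{G,S}(\text{level-1 witness})\le e^{-\alpha/10}$.*

*Proof.* Fix $S$, call this probability $q(G)$, and generate $k$ runs. Let $U_a$ be the set of columns revealed before run $a$. Suppose that $G$ is typical and run $a$ is a witness with a clear stretch for $\mathcal H(U_a)$.

Choose $w+1$ consecutive states in the stretch, at least $w$ steps away from its end and from the first depth of the branch. By (G2), they satisfy the hypothesis of (G4). So one of them has fewer than $fk/2$ neurons in $U_a$. It is far from the $\ell^{O(1)}$ states visited earlier in its own run, so its old part is at most $fk$. Barring an accident, Lemma 2.10(a) gives a clean state within $\ln k$ steps. In either case the event of Lemma 2.11 occurs.

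So if all $k$ runs are witnesses, then half of them have no clear stretch, or half of them trigger that event. For the first alternative, condition on $G$ and the earlier runs and use Lemma 2.6. For the second, use Lemma 2.11. This gives
$$\mathbb E\big[q(G)^k;\ G\text{ typical}\big]\le2^{k+1}e^{-\alpha k/4}.$$
Now apply Markov's inequality and a union bound over the $\exp(3k\ln n)$ plans. ∎

### 2.7 Proof of the main theorems

*Proof of Theorem 2.3.* The entries of $J$ are bounded by $\ell$, except with probability $e^{-\Omega(\ell^2)}$. On this event, describe a first defect by its type, its one or two swap sequences, and the relevant times. For an irregularity, take the least scale $i$ at which it occurs. For two orbits, we may assume they use the same swaps before they separate, by taking the shorter list at each step.

There are at most $\exp(\ell^{19})$ descriptions. If the theorem fails, one of them occurs on an event $\Omega$ with $\mathbb P(\Omega)\ge\exp(-2\ell^{19})$. It defines a fixed plan with root and $y$ equal to $A_0$, and with trunk length $\tau=\tau^*$. On $\Omega$, the noiseless run satisfies (F1) and meets its target. We derive a contradiction.

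*Short orbits.* Suppose $\tau<2T_1$. Lemmas 2.9–2.11 hold with the same proofs for $G=J$ and no noise. The root of a single run is clean, so $\mathbb P(\Omega)\le e^{-k^{0.3}}+e^{-\ell^{21}/2}$. This is a contradiction.

*Starting the descent.* Otherwise condition on $\Omega$, which gives relative entropy at most $2\ell^{19}$, and use the exact case of Lemma 2.7.

If the target is $i$-irregularity and $\tau<2T_i$, select the last $T_i$ steps and take $j'=i-2$. The resulting ensemble has cost $O(\ell^{19})$, which contradicts Lemma 2.8 and Fact A.1.

In every other case, let $j$ be largest with $2T_j\le\tau$. Select the last $2T_j$ steps, with the branch if it is attached there. If the colliding state lies outside this excerpt, it is in the preamble, and we make it $y$. We obtain an ensemble of level-$j$ witnesses of cost $2\ell^{19}+O(L)$.

*One step of the descent.* Take an ensemble of level-$j$ witnesses with $j\ge2$ and cost at most $\ell^{23}$, and adjoin the set $\mathcal H$ of Lemma 2.7. By Lemma 2.6 and Fact A.1, there is a clear stretch with probability at least $1-\ell^{-6}$. When there is, use the first applicable case.

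1. A trunk state after the stretch lies in $\mathcal H$. Select the $2T_{j-1}$ steps leading to the first such state. The new target is a collision with a member $y$ of $\mathrm{net}(\mathcal H)$ close to it.
2. The branch is attached within the last $2T_{j-1}$ steps and contains a state of $\mathcal H$. Do the same with the first such state.
3. The target is not $j$-irregularity. Select the last $2T_{j-1}$ steps, with the branch if it is attached there. Keep the target, and update $y$ as above if necessary.
4. The target is $j$-irregularity. Select the last $T_j$ steps.

In each case the marked nodes of the excerpt avoid $\mathcal H$.

If case 4 has probability at least $1/2$, apply Lemma 2.7 to it with $j'=j-2$. The cost is $O(\ell^{23})$, which contradicts Lemma 2.8.

Otherwise apply Lemma 2.7 to cases 1–3 with $j'=j-1$. This gives an ensemble of level-$(j-1)$ witnesses. Here $p\ge1-\ell^{-6}$, except at the single level $j=i$, where $p\ge1/3$.

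*The end of the descent.* There are at most $D$ steps, so the cost is always $O(\ell^{19}+DL)\le\ell^{23}$. If the original defect was a crowd, no silent nodes ever appear, and the cost is $O(\ell^{19})$. If it was not, no target is ever a crowd.

We reach an ensemble of level-1 witnesses. By Lemma 2.12 and Fact A.1, its cost is $\Omega(\ell^{21})$ in the first case and $\Omega(\ell^{27})$ in the second. Both are contradictions. ∎

## 3 Conclusion and further questions

**The true time scale.** The annealed heuristic suggests that the first repetition takes $\exp(\Theta(k\ln n))$ steps. Our exponent $c$ is small, and we do not prove this sharper prediction.

**Dense activity.** We use sparsity to make the sets $\mathcal H_a$ thin and to find fresh columns at the coarsest scale. The case $k=\Theta(n)$ and the classical dynamics $x\mapsto\mathrm{sign}(Jx)$ remain open.

**Unperturbed graphs.** The proof draws randomness from the fine digits of the weights, so it needs $\sigma>0$. It does not cover exact $0/1$ weights, where ties are common and some rule must break them.

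**Stimuli and plasticity.** Assembly projection includes a fixed external input, which our model omits. It would be interesting to include one, and to find how much plasticity or geometry is needed for convergence in polynomial time.

## Appendix: Probability Preliminaries

We use the chain rule, convexity and data processing for relative entropy, together with the following standard consequences.

**Fact A.1.** *Let $\mathrm{KL}(P\|Q)=\kappa$.*

1. *If $Q(E)\le e^{-a}$, then $P(E)\le(\kappa+1)/a$.*
2. *Adjoining a variable with $M$ values, independent and uniform under $Q$, adds at most $\ln M$ to $\kappa$.*
3. *Conditioning $P$ on an event of probability $p$, possibly in a larger space, gives relative entropy at most $(\kappa+1)/p$.*

The *compensator* of a sum of adapted indicators is the sum of their conditional probabilities.

**Fact A.2.** *Let $X$ be a sum of adapted indicators with compensator $\Pi$, and let $0<\delta\le1$. Each of the events $\{X\ge(1+\delta)m,\ \Pi\le m\}$ and $\{X\le(1-\delta)m,\ \Pi\ge m\}$ has probability at most $e^{-\delta^2m/3}$.*

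*Proof.* Use $\mathbb E\exp(uX-(e^u-1)\Pi)\le1$ with $u=\ln(1\pm\delta)$. ∎

**Fact A.3.** *Let $N_t\in\{0,2,3,\dots\}$ be adapted, with $\mathbb P(N_t\ge2+v\mid\text{past})\le p_t\ell^{-81v}$ for all $v\ge0$, where $p_t$ is predictable. Cut time into $R$ blocks. With probability at least $1-2e^{-\ell^{27}}$, either some block has $\sum p_t>\ell^{47}/R$, or*
$$\sum_{\text{blocks}}\Big(\sum_{t\in\text{block}}N_t-2\Big)_+\le\ell^{27}.$$

*Proof.* Stop each block before its sum of $p_t$ exceeds $\ell^{-53}$, and let $Y$ be its total. Conditionally on the past, $\mathbb Ee^{N_t}\le1+8p_t$ and $\mathbb E[e^{N_t-2}-1;N_t>0]\le\ell^{-80}p_t$. Decomposing at the first nonzero term gives $\mathbb Ee^{(Y-2)_+}\le1+10\ell^{-106}$. The product over $R$ blocks is at most $2$, and Markov's inequality applies. ∎

**Fact A.4.** *An entry $X$ of $J$ or of $G\sim\mu_1$ satisfies $\mathbb Ee^{uX}\le e^{O(u^2)}$ for all $u$, and $\mathbb Ee^{uX}=e^{(1/2+o(1))u^2}$ for $u=o(1)$. Let $Y$ be the standardized sum of $m\ge k^{0.4}$ independent entries and, optionally, an independent Gaussian. Uniformly on $|u|\le\ln n$, the density of $Y$ is $(1+o(1))e^{-u^2/2}/\sqrt{2\pi}$.*

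*Proof.* The first claims hold because $X$ is centered, has variance $1-o(1)$, and is a bounded variable plus a Gaussian. Next, $\ln\mathbb Ee^{uY}=u^2/2+O(|u|^3/\sqrt m)$. So the density of $Y$ at $u$ is $(1+o(1))e^{-u^2/2}$ times its density at $u$ under the tilt $e^{uY}$.

Under this tilt, $Y-u$ has mean $o(1)$ and variance $1+o(1)$. It is the sum of a Gaussian with variance bounded below and an independent term that is asymptotically Gaussian by Lindeberg's theorem. Its density at $0$ therefore tends to $1/\sqrt{2\pi}$. ∎
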